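\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{er}{Examples and Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Spiral Vortex Patches without Symmetry:\\ A Sharp Threshold for Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
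We determine when a vortex patch that spirals into a point keeps a Lipschitz velocity under the 2D Euler flow, without assuming any symmetry. If the boundary winds at rate $k(\ell)$ in the variable $\ell=\log(1/r)$, the problem is locally well-posed exactly when $\int^\infty k^{-2}\,d\ell<\infty$. For the spirals $|\theta|=\ell^p$, $p\ge1$, the threshold is $p=3/2$. In particular, logarithmic spirals are ill-posed. The symmetric ones, which Elgindi and Jeong proved to be globally regular, lose the Lipschitz bound instantly once an arbitrarily small and distant vortex is added. The same happens to every $m$-fold symmetric corner with $m=5$ or $m\ge7$. The cause is an instability that travels through the scales and obeys an explicit third order equation. In the other direction, we prove global well-posedness for a class that contains algebraic spirals of infinite length and patches whose boundary has any Hausdorff dimension in $[1,2]$.
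\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Vortex patches and the Lipschitz bound}

We consider the Euler equations in the plane,
\begin{equation}\label{eq:euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
By Yudovich's theorem \cite{Y}, each bounded and compactly supported $\omega_0$ generates a unique global solution, transported by a flow of homeomorphisms $\Phi_t$. A vortex patch is a solution with $\omega_0=\mathbf 1_\Omega$.

In general $\Phi_t$ is only H\"older continuous, and it can distort a singular point of $\partial\Omega$ by an unbounded amount in an arbitrarily short time. A bound on $\nabla u$ prevents this, since it makes $\Phi_t$ bi-Lipschitz. Accordingly, we call $\omega_0$ \emph{well-posed on $[0,T]$} if $\nabla u\in L^\infty((0,T)\times\R^2)$. We call it \emph{ill-posed} if this fails for every $T>0$.

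\subsection{Symmetric versus non-symmetric singularities}

Smooth patches are well-posed for all time \cite{C,BC}. Elgindi and Jeong \cite{EJ} extended this to patches with a scale-invariant singular point, such as corners and logarithmic spirals, provided that the whole patch is $m$-fold symmetric about that point with $m\ge3$. They also showed that a single corner is generically ill-posed.

For logarithmic spirals the evidence pointed the other way. An exact spiral has a Lipschitz velocity whatever its number of arms, and it evolves by a globally well-posed one-dimensional equation. For these reasons, well-posedness without symmetry is described in \cite[Section 2.2]{EJ} as very plausible. This leaves the question of which singularities survive in a fluid that has no exact symmetry.

\subsection{Motivations for spirals}

Spirals are what differential rotation makes of an interface, so they are natural candidates. They also form a continuous family, from the scale-invariant logarithmic spirals to the algebraic ones seen in roll-up, and one can look for a threshold within it.

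Write $z=re^{i\theta}$ and $\ell=\log(1/r)$. A \emph{winding law} is a function $\Theta\in C^2[0,\infty)$ whose derivative $k=\Theta'$ satisfies
\begin{equation}\label{eq:law}
k(0)>0,\qquad 0\le k'\le Ck,\qquad \lim_{\ell\to\infty}k'(\ell)\ \text{ exists in }[0,\infty].
\end{equation}
Examples are $\Theta=\kappa\ell$ (logarithmic), $\Theta=(1+\ell)^p$ with $p\ge1$, and $\Theta=e^{\gamma\ell}=r^{-\gamma}$ (algebraic).

A \emph{spiral patch} with $m\ge1$ arms is a bounded open set $\Omega$ whose boundary is of class $C^2$ away from the origin, and for which
\begin{equation}\label{eq:patch}
\Omega\cap\{r<1\}=\{0<r<1:\ m(\theta+\Theta(\ell))\in(0,\beta)+2\pi\mathbb Z\}
\end{equation}
with some $0<\beta<2\pi$. No symmetry is imposed outside the unit disc.

\subsection{Main results and ideas of the proof}

The first theorem locates the threshold.

\begin{mainthm}\label{thm:A}
Let $\Omega$ be a spiral patch with any number of arms.
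\begin{itemize}
\item[(i)] If $\int_0^\infty k^{-2}\,d\ell<\infty$, then $\mathbf 1_\Omega$ is well-posed on $[0,T]$ for some $T>0$.
\item[(ii)] Suppose that $\int_0^\infty k^{-2}\,d\ell=\infty$. Let $\Omega'$ be a bounded measurable set that agrees with $\Omega$ in the unit disc and satisfies $\int(\mathbf 1_\Omega-\mathbf 1_{\Omega'})z^{-2}\ne0$. Then at least one of $\mathbf 1_\Omega$ and $\mathbf 1_{\Omega'}$ is ill-posed.
\end{itemize}
\end{mainthm}

The integral in (ii) measures the change in the strain at the centre. Thus, for a given spiral core, at most one value of the strain exerted by the rest of the fluid is compatible with well-posedness. That value is changed by an arbitrarily small smooth bump on $\partial\Omega$. For $\Theta=(1+\ell)^p$, case (i) is $p>3/2$ and case (ii) is $1\le p\le3/2$.

For symmetric patches the exceptional value is zero, so the conclusion is explicit.

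\begin{mainthm}\label{thm:B}
Let $\Omega$ be a bounded $m$-fold symmetric open set with $0\in\partial\Omega$, whose boundary is $C^2$ away from the origin. Assume that near the origin $\Omega$ is one of the following:
\begin{itemize}
\item a logarithmic spiral \eqref{eq:patch} with $m\ge3$;
\item a finite union of sectors of total angle less than $2\pi$, with $m=5$ or $m\ge7$.
\end{itemize}
Let $\omega_p$ be bounded, compactly supported and zero near the origin, with $\int\omega_p\,z^{-2}\neq0$. Then $\mathbf 1_\Omega+\omega_p$ is ill-posed, although $\mathbf 1_\Omega$ is well-posed for all time.
\end{mainthm}

For instance, $\omega_p$ may be the indicator function of any disc away from $\overline\Omega$.

The last theorem is global in time and is not restricted to point singularities. It uses a version of Chemin's striated regularity with a variable length scale.

\begin{definition}\label{def:str}
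Let $\delta\ge0$ be a bounded Lipschitz function on $\R^2$. A bounded, compactly supported $\omega_0$ is \emph{$\delta$-striated} if there are finitely many Lipschitz vector fields $X^i$ such that
\[
\dv(\omega_0X^i)\in L^\infty,\qquad C^{-1}\delta\le\max_i|X^i|\le C\delta .
\]
\end{definition}

\begin{mainthm}\label{thm:C}
Let $S\subset\R^2$ be compact, $\rho=\min(1,\dist(\cdot,S))$ and $\gamma>0$. Assume that $\omega_0$ is $\rho^{1+\gamma}$-striated, and that in a neighbourhood of $S$
\[
\omega_0=c+\curl F_0,\qquad |F_0|\le C\rho^{1+\gamma},
\]
for a constant $c$. Then $\|\nabla u(t)\|_{L^\infty}\le Ce^{Ct}$ for all $t\ge0$. This applies in particular to every spiral patch with $k(\ell)\gtrsim e^{\gamma\ell}$.
\end{mainthm}

To explain the proofs, let $\mu(\ell,t)$ be the strain at scale $e^{-\ell}$ around the centre, and let $\varepsilon=\int_0^t\mu$ be the accumulated deformation. The increment $\partial_\ell\mu$ is the second angular harmonic of the vorticity at that scale.

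A linear deformation of a spiral creates essentially no such harmonic, so the first contribution comes from self-advection. Because the vorticity oscillates, the velocity at scale $r$ differs from a linear field by only $O(r/k)$. Written as a stress, self-advection is quadratic in this difference. Each scale therefore contributes $O(k^{-2})$, which proves Theorem \ref{thm:A}(i).

When these contributions are not summable, their dependence on $\varepsilon$ matters. A deformed spiral slowly builds up a second harmonic, and this deforms all smaller scales further. For the difference $d$ of the strains of two solutions we obtain the effective equation
\begin{equation}\label{eq:effective}
\partial_t^2\partial_\ell d=Q(k)\,d ,
\end{equation}
with an explicit coefficient satisfying $|Q(k)|\approx k^{-2}$. The relevant solution is an entire function of order $1/3$ of the variable $t^2\int_0^\ell k^{-2}$, and such a function is unbounded on every ray. For corners without symmetry the corresponding variable is $t\ell$ \cite{EJ}. The present instability is of higher order in time, and it is absent from the one-dimensional equation for exact spirals.

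Three questions are left open. We do not know whether case (i) of Theorem \ref{thm:A} is global when $k$ grows slower than exponentially. We do not describe the shape of an ill-posed spiral at positive times. Our argument for corners does not cover $m=3,4,6$.

\subsection{Historical background}

Global regularity of smooth patches is due to Chemin \cite{C}, with other proofs by Bertozzi and Constantin \cite{BC} and Serfati \cite{S}. Danchin proved persistence of regularity away from singular points \cite{D1}, and persistence of cusps \cite{D2}.

After \cite{EJ}, Elgindi and Jo \cite{EJo} proved that acute corners become cusps at once. Huang, Tong and Zheng \cite{HTZ} constructed rotating patches with right angles. For boundaries of borderline regularity see \cite{KL,N1,N2}.

Elgindi and Jeong also gave a locally $4$-fold symmetric corner that loses the Lipschitz bound under a large remote perturbation. Their proof follows Elgindi and Masmoudi \cite{EM} and uses a logarithmic divergence of the initial pressure Hessian. The mechanism here is different: growth appears only after a scale has been deformed and has reacted.

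The one-dimensional equation for exact logarithmic spirals appears in \cite{EJ}, where it is attributed to Guillod. Its dynamics were analysed by Jeong and Said \cite{JS}. Self-similar algebraic spirals were constructed by Elling \cite{El}. These works concern solutions with an exact scaling symmetry, which no compactly supported patch has.

Several of our tools are classical. Section \ref{sec:str} localizes the arguments of \cite{C,BC,S}, much as \cite{EJ} does. The observation that a bi-Lipschitz map shifts scales by only the logarithm of its constant is used as in Vishik \cite{V}. Summing the strain over scales goes back to \cite{BCh,KS,EJ}. The feedback behind \eqref{eq:effective} is reminiscent of Kraichnan's negative eddy viscosity \cite{Kr}.

\subsection{Outline of the paper}

Section \ref{sec:back} computes $Q$ and proves the striation estimate. Theorem \ref{thm:C} is proved in Section \ref{sec:global}. Section \ref{sec:local} derives an exact formula for the increments of the strain and proves Theorem \ref{thm:A}(i). Section \ref{sec:ill} justifies \eqref{eq:effective} and proves the ill-posedness results.

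\section{Background Material}\label{sec:back}

\subsection{Notations and definitions}

\begin{itemize}
\item Points and vectors are identified with complex numbers. We write $\partial=\partial_z$ and $\dbar=\partial_{\bar z}$, so that $2\partial v=\dv v+i\curl v$ and $v\cdot\nabla=v\partial+\bar v\dbar$. Symmetric trace-free matrices are the maps $z\mapsto\varepsilon\bar z$. Unlabelled integrals are taken with respect to area.

\item We set $\Lambda(t)=\int_0^t(1+\|\nabla u(s)\|_\infty)\,ds$. The flow from time $s$ to time $t$ is Lipschitz with constant $e^{|\Lambda(t)-\Lambda(s)|}$.

\item We use the standard bound $\|u\|_\infty+\|\nabla u\|_{BMO}\le C\|\omega\|_{L^1\cap L^\infty}$. We also use that the velocities converge when uniformly bounded data, supported in a fixed ball, converge in $L^1$. It therefore suffices to prove Lipschitz bounds uniformly for smooth approximations.

\item If $g=\curl F$ with $g$ and $F$ locally bounded, and $\Psi$ is bi-Lipschitz with Jacobian one, then
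\begin{equation}\label{eq:pull}
g\circ\Psi=\curl\big((\nabla\Psi)^TF\circ\Psi\big).
\end{equation}
For smooth $F$ this is the chain rule, and the general case follows by mollifying $F$.

\item Fix a radial mollifier $\zeta\ge0$ supported in $\{1/2<|x|<1\}$, and let $\zeta_r=r^{-2}\zeta(\cdot/r)$. For $r<R$, Newton's theorem gives $(\zeta_r-\zeta_R)*u=K_{r,R}*\omega$. The kernel $K_{r,R}$ is smooth, is supported in $\{r/2\le|y|\le R\}$, and satisfies $|\nabla^nK_{r,R}(y)|\le C_n|y|^{-1-n}$. In particular,
\begin{equation}\label{eq:trivial}
|(\zeta_r-\zeta_R)*\nabla u|\le C\|\omega\|_\infty\big(1+\log(R/r)\big).
\end{equation}
\end{itemize}

\subsection{Explicit computations for logarithmic spirals}\label{sec:comp}

\subsubsection*{Test functions}

Fix $0\le\Xi\in C_c^\infty(0,1)$ with $\int\Xi\,d\ell=1/2\pi$. For $\kappa>0$ put
\[
\Xi_\kappa(\ell)=\frac{\kappa}{2\pi}\int_0^{2\pi/\kappa}\Xi(\ell-s)\,ds,\qquad
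\M_\kappa(v)=\int\frac{\Xi_\kappa(\ell)}{|z|^2}\,\dbar v .
\]
Thus $\M_\kappa(v)$ is a radial average of the strain $\dbar v$ over an annulus inside the unit disc, and $\M_\kappa(\bar z)=1$. Given $\kappa,\kappa'>0$, define
\[
g(\ell)=\Xi_{\kappa'}(\ell-1)-\Xi_\kappa(\ell),\qquad
\chi(\ell)=g(\ell)+2\int_{-\infty}^\ell g(s)\,ds,\qquad
\varphi_{\kappa,\kappa'}=\frac{i\chi(\ell)}{2\bar z^2}.
\]
The function $\chi$ has compact support. Since $\chi'=g'+2g$, we have $\partial(\chi/\bar z^2)=\dbar(g/|z|^2)$. Hence every divergence-free Lipschitz field $v$ satisfies
\begin{equation}\label{eq:incr}
\M_{\kappa'}\big(e\,v(\cdot/e)\big)-\M_\kappa(v)=\int\varphi_{\kappa,\kappa'}\curl v .
\end{equation}

Write $\varphi_\kappa=\varphi_{\kappa,\kappa}$. For $\kappa,\kappa'$ bounded below, these test functions are supported in a fixed annulus and bounded in each $C^n$, and
\begin{equation}\label{eq:phidiff}
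\|\varphi_{\kappa,\kappa'}-\varphi_\kappa\|_{C^n}\le C_n|1/\kappa-1/\kappa'| .
\end{equation}
When $\kappa'=\kappa$, the function $\chi$ is a convolution with the uniform measure on an interval of length $2\pi/\kappa$. Therefore
\begin{equation}\label{eq:chi}
\int\chi(\ell)e^{in\kappa\ell}d\ell=0\quad(n\in\mathbb Z\setminus\{0\}),\qquad
\int\chi\,d\ell=-2\int\ell g(\ell)\,d\ell=-\frac1\pi .
\end{equation}

\subsubsection*{The response to a deformation}

Let $h=\sum_{n\ne0}h_ne^{in\phi}$ be a bounded real function on the circle with mean zero. Put
\[
\mathbf e_n=e^{in(\theta+\kappa\ell)},\qquad\lambda_n=\tfrac n2(1-i\kappa).
\]
Then $z\partial\mathbf e_n=\lambda_n\mathbf e_n$ and $\bar z\dbar\mathbf e_n=-\bar\lambda_n\mathbf e_n$. Define
\[
\omega^\kappa=\sum h_n\mathbf e_n,\qquad
V=\frac i2\sum\frac{h_n\,z\,\mathbf e_n}{1+\lambda_n},\qquad
U=-\frac i2\sum\frac{\bar\lambda_nh_n}{(1+\lambda_n)(2+\lambda_n)}\,\frac{z^2}{\bar z}\,\mathbf e_n .
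\]
We have $2\partial V=i\omega^\kappa$ and $\partial U=\dbar V$. Hence $V$ is divergence-free, $\curl V=\omega^\kappa$, and $|V|\le C|z|/\kappa$. For $\varepsilon\in\mathbb C$, the field $W_\varepsilon=-\varepsilon\bar V+\bar\varepsilon U$ is $O(|z|)$ and satisfies
\begin{equation}\label{eq:W}
\dv W_\varepsilon=0,\qquad\curl W_\varepsilon=-2\curl(\varepsilon\bar V).
\end{equation}
It is the first order change in the velocity, seen in the deformed frame, when the spiral is deformed by $z\mapsto z+\varepsilon\bar z$. Finally, set
\begin{equation}\label{eq:Q}
Q(\kappa)=6\sum_{n\ge1}\frac{|h_n|^2|\lambda_n|^2}{(1-\bar\lambda_n^2)(4-\bar\lambda_n^2)} .
\end{equation}
This number does not change when $h$ is translated.

\begin{lemma}\label{lem:avg}
Let $A\in SL_2(\R)$, and let $B,B'$ be trace-free matrices. Then
\begin{itemize}
\item[(a)] $\int\omega^\kappa\,\varphi_\kappa\circ A=\int\omega^\kappa\,Bz\cdot\nabla\varphi_\kappa=0$;
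\item[(b)] $\int\omega^\kappa\,(V+B'z)\cdot\nabla(Bz\cdot\nabla\varphi_\kappa)=0$;
\item[(c)] $\int\omega^\kappa\,W_\varepsilon\cdot\nabla\varphi_\kappa=Q(\kappa)\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
All terms are continuous in $h\in L^2$, so we may assume that $h$ is a trigonometric polynomial. For suitable smooth functions $a$ and $b$,
\begin{equation}\label{eq:phiA}
\varphi_\kappa\circ A=a(\theta)\chi(\ell+b(\theta))|z|^{-2}.
\end{equation}
Integrating first in $\ell$ and using \eqref{eq:chi} gives $\int\mathbf e_n\,\varphi_\kappa\circ A=0$ for $n\neq0$. This also holds for $n=0$, because $\int\varphi_\kappa=0$. Take $A=e^{sB}e^{s'B'}$ and differentiate at $s=s'=0$. We find that every $\mathbf e_n$ integrates to zero against $Bz\cdot\nabla\varphi_\kappa$ and against $B'z\cdot\nabla(Bz\cdot\nabla\varphi_\kappa)$. This proves (a). It also proves (b) after an integration by parts, since $V\cdot\nabla\omega^\kappa$ is a linear combination of the $\mathbf e_n$.

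The function $W_\varepsilon\cdot\nabla\omega^\kappa$ is a linear combination of the functions $e^{\pm2i\theta}\mathbf e_n$. By \eqref{eq:chi}, the only one of these with a nonzero integral against $\varphi_\kappa$ is $e^{-2i\theta}$, and that integral is $-i$. Its coefficient comes from $-\varepsilon\bar V\partial\omega^\kappa+\varepsilon\bar U\dbar\omega^\kappa$ and equals
\[
\frac{i\varepsilon}2\sum_{n\ne0}|h_n|^2\Big(\frac{\lambda_n}{1+\bar\lambda_n}-\frac{|\lambda_n|^2}{(1+\bar\lambda_n)(2+\bar\lambda_n)}\Big)
=i\varepsilon\sum_{n\neq0}\frac{|h_n|^2\lambda_n}{(1+\bar\lambda_n)(2+\bar\lambda_n)}=-iQ(\kappa)\varepsilon .
\]
In the last step we combined the terms $n$ and $-n$. An integration by parts now gives (c).
\end{proof}

\subsubsection*{Non-vanishing of the response}

\begin{lemma}\label{lem:Q}
Let $h\ne0$. The function $Q$ is continuous on $(0,\infty)$, and
\[
\lim_{\kappa\to\infty}\kappa^2Q(\kappa)=24\sum_{n\ge1}\frac{|h_n|^2}{n^2}>0 .
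\]
Moreover $Q(\kappa)\ne0$ for $\kappa\ge1$. If $h+\beta/2\pi$ is the profile of the patch \eqref{eq:patch}, then $Q(\kappa)\ne0$ for every $\kappa>0$.
\end{lemma}

\begin{proof}
Continuity and the limit follow by dominated convergence. For $\kappa\ge1$, both $1-\bar\lambda_n^2$ and $4-\bar\lambda_n^2$ lie in the open fourth quadrant, so $\operatorname{Im}Q>0$.

For the patch, only the modes $n=ml$ occur, and $|h_{ml}|^2=(1-\cos l\beta)/(2\pi^2l^2)$. With $a=2/(m(1+i\kappa))$ we have $\bar\lambda_{ml}=l/a$, and so
\[
Q=\frac{a}{\pi^2\bar a}\big(\Sigma(a)-\Sigma(2a)\big),\qquad\Sigma(a)=\sum_{l\ge1}\frac{1-\cos l\beta}{a^2-l^2}.
\]
We use the classical expansion
\[
\sum_{l\in\mathbb Z}\frac{\cos l\beta}{a^2-l^2}=\frac{\pi\cos(a(\pi-\beta))}{a\sin\pi a},\qquad0\le\beta\le2\pi .
\]
With $x=a\beta/2$ and $y=\pi a-x$, it gives $\Sigma(a)=-\frac\pi a\frac{\sin x\sin y}{\sin(x+y)}$. Therefore
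\[
Q(\kappa)=\frac{2\sin^2x\,\sin^2y}{\pi\bar a\,\sin2\pi a}.
\]
This is not zero, because $x$ and $y$ are not real.
\end{proof}

\subsection{Striated vorticity with a variable length scale}\label{sec:str}

After multiplying $\delta$ by a constant, we assume that it is $1$-Lipschitz and at most $1$. Put
\[
\delta_t(x)=\inf_{a}\big(\delta(a)+|x-\Phi_t(a)|\big).
\]
This function is $1$-Lipschitz and $\delta_0=\delta$. It also satisfies
\begin{equation}\label{eq:deltat}
\delta_t\circ\Phi_t\le\delta,\qquad\delta_s\circ\Phi_s\le e^{|\Lambda(t)-\Lambda(s)|}\,\delta_t\circ\Phi_t .
\end{equation}

Mollification preserves Definition \ref{def:str}, with the same fields and uniform constants. Indeed, $\dv(X\,\zeta_\epsilon*\omega_0)$ differs from $\zeta_\epsilon*\dv(X\omega_0)$ by at most $C\|\nabla X\|_\infty\|\omega_0\|_\infty$.

We will use the following estimate from the appendix of \cite{BC}. If $u=K*\omega$ is Lipschitz, and $[\,\cdot\,]$ denotes the $C^{1/2}$ seminorm on $\R^2$, then
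\begin{equation}\label{eq:BC}
\Big[\int\big(Y(\cdot)-Y(y)\big)\cdot\nabla K(\cdot-y)\,\omega(y)\,dy\Big]\le C\,[Y]\,\big(\|\nabla u\|_\infty+\|\omega\|_\infty\big).
\end{equation}

\begin{proposition}\label{prop:str}
Let $\omega_0\in C_c^\infty$ be $\delta$-striated. If $d=\delta_t(x)>0$, then
\[
|\nabla u(t,x)-\zeta_d*\nabla u(t,x)|\le C(1+\Lambda(t)).
\]
The constant depends only on $\|\omega_0\|_\infty$ and the bounds in Definition \ref{def:str}.
\end{proposition}

\begin{proof}
Let $X_t$ be the push-forward by $\Phi_t$ of one of the fields. The scalar $\dv(\omega X_t)$ is transported, so it stays bounded. Let $|f|_t$ be the least number $N$ such that, for all $x$ and $y$,
\[
|f(x)|\le N\delta_t(x),\qquad|f(x)-f(y)|\le N(\delta_t(x)+\delta_t(y))^{1/2}|x-y|^{1/2}.
\]
Then $N(t)=|X_t|_t$ is locally bounded, since the flow is smooth, and $N(0)\le C$.

We claim that
\begin{equation}\label{eq:comm}
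|X_t\cdot\nabla u|_t\le C(1+\|\nabla u\|_\infty)(1+N(t)).
\end{equation}
The pointwise bound is clear, and it implies the H\"older bound when $|x-y|\ge\delta_t(x)/4$. For closer pairs, put $d=\delta_t(x)$. Let $Y$ be $X_t$ times a cutoff that is supported in $B(x,d/2)$ and equals $1$ on $B(x,d/4)$. Then $[Y]\le CNd^{1/2}$ and $\|\dv(\omega Y)\|_\infty\le C(1+N)$. The field $Y\cdot\nabla u$ is the sum of the integral in \eqref{eq:BC} and $K*\dv(\omega Y)$. The latter has seminorm at most $Cd^{1/2}\|\dv(\omega Y)\|_\infty$. This proves \eqref{eq:comm}.

Along trajectories, the derivative of $X_t$ is $X_t\cdot\nabla u$. Integrating and using \eqref{eq:deltat}, we get
\[
N(t)\le e^{\Lambda(t)}N(0)+C\int_0^te^{\Lambda(t)-\Lambda(s)}\Lambda'(s)(1+N(s))\,ds .
\]
Hence $N(t)\le Ce^{C\Lambda(t)}$.

Now fix $x$, and choose a field with $|X_t(x)|\ge C^{-1}e^{-\Lambda}d$. Put $Y=X_t/|X_t(x)|$ and $\nu=Y(x)$. For $r<R\le d$,
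\[
(\zeta_r-\zeta_R)*(\nu\cdot\nabla u)(x)=\int(\nu-Y(y))\cdot\nabla K_{r,R}(x-y)\,\omega(y)\,dy+K_{r,R}*\dv(\omega Y)(x).
\]
The right side is at most $Ce^{C_1\Lambda}(R/d)^{1/2}$. The divergence and curl of $u$ are bounded, so the same bound, plus a constant, holds for the derivative in the direction $\nu^\perp$. Take $R=de^{-2C_1\Lambda}$ and let $r\to0$. The scales between $R$ and $d$ are covered by \eqref{eq:trivial}.
\end{proof}

\section{Global well-posedness for rapidly oscillating singularities}\label{sec:global}

\begin{er}
(i) Every spiral patch is $\rho$-striated with $\rho=\min(1,|z|)$. Near the origin, use a cutoff of $iz+z/k(\ell)$. This field annihilates $\theta+\Theta(\ell)$, and it is Lipschitz by \eqref{eq:law}. Add a $C^1$ field that is tangent to $\partial\Omega$, vanishes near the origin, and is nonzero on the rest of the boundary. Finally add the field $(\min(1,\dist(\cdot,\partial\Omega)),0)$. For sectors, replace the first field by a cutoff of $z$.

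(ii) Multiplying these fields by $\rho^\gamma$ shows that a spiral patch is also $\rho^{1+\gamma}$-striated. Lemma \ref{lem:data} below provides a potential with $|F_0|\le C|z|/k(\ell)$. So Theorem \ref{thm:C} applies when $k\gtrsim e^{\gamma\ell}$. The boundary has infinite length if $\gamma\ge1$.

(iii) Let $S$ be any compact null set. By subdividing Whitney squares, tile $\R^2\setminus S$ with squares of side comparable to $\rho^2$. In each square that meets $\{\rho<1/2\}$, place the concentric disc whose radius is a quarter of the side. Let $\Omega$ be the union of these discs.

On each such square, $\mathbf 1_\Omega-\pi/16$ has mean zero. Its restriction to the square is therefore the curl of a field supported there and of size $O(\rho^2)$. For the striation, use the rotation fields about the centres, cut off inside the squares, together with $(\min(\rho^2,\dist(\cdot,\partial\Omega)),0)$.

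Thus $\mathbf 1_\Omega$ is well-posed for all time. Its boundary is the union of $S$ and countably many circles, so it can have any Hausdorff dimension in $[1,2]$. The flow preserves that dimension.
\end{er}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Mollify $\omega_0$ and $F_0$ at a small scale $\epsilon$, and add the constant field $(\epsilon,0)$ to the family. The new data are $\delta$-striated, uniformly in $\epsilon$, where $\delta$ is a fixed multiple of $\rho^{1+\gamma}+\epsilon$. On a fixed set $\{\rho<\rho_0\}$ they satisfy $\omega_0=c+\curl F_0$ with $|F_0|\le C\delta$. Also,
\begin{equation}\label{eq:flat}
\delta(b)\le C\big(\delta(a)+|a-b|^{1+\gamma}\big)\qquad\text{for all }a,b .
\end{equation}

Fix $t$ and $x$, and put $d=\delta_t(x)$. Choose $a$ with $\delta(a)+|x-\Phi_t(a)|=d$. We claim that for $d\le r\le1$,
\begin{equation}\label{eq:dyadic}
|(\zeta_r-\zeta_{2r})*\nabla u(t,x)|\le C\min\Big(1,\ e^{\Lambda}\frac dr+e^{(2+\gamma)\Lambda}r^\gamma\Big).
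\end{equation}
The bound by a constant is \eqref{eq:trivial}. The set $\Phi_t^{-1}B(x,2r)$ lies in $B(a,3e^\Lambda r)$, where $\delta\le C(d+(e^\Lambda r)^{1+\gamma})$ by \eqref{eq:flat}.

If this ball is not contained in $\{\rho<\rho_0\}$, then the second entry of the minimum is bounded below, and there is nothing more to prove. Otherwise \eqref{eq:pull} gives $\omega(t)=c+\curl F_t$ on $B(x,2r)$, with
\[
|F_t|\le Ce^\Lambda\big(d+(e^\Lambda r)^{1+\gamma}\big).
\]
The kernel $\nabla K_{r,2r}$ has mean zero, and its gradient has $L^1$ norm $O(1/r)$. An integration by parts proves \eqref{eq:dyadic}.

The sum of \eqref{eq:dyadic} over $r=2^nd\le1$ is at most $C(1+\Lambda)$. For $r\ge1$ we have $|\zeta_r*\nabla u|\le C\|u\|_\infty$. Together with Proposition \ref{prop:str}, this gives $\Lambda'\le C(1+\Lambda)$. Apply Gronwall's lemma and let $\epsilon\to0$.
\end{proof}

\section{Local well-posedness above the threshold}\label{sec:local}

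From now on we allow general profiles. We say that a bounded, compactly supported $\omega_0$ \emph{has a spiral core} if
\begin{equation}\label{eq:core}
\omega_0=c+h(\theta+\Theta(\ell))\qquad\text{for }|z|<1,
\end{equation}
where $\Theta$ is a winding law, $c$ is a constant, and $h$ is bounded and $2\pi$-periodic with mean zero. We extend $k$ by $k(0)$ to $\ell<0$, extend $\Theta$ accordingly, and write $k_j=k(j)$.

\subsection{The strain at each scale}

Suppose that $u$ is Lipschitz on $[0,T]$. We follow the particle $z(t)=\Phi_t(0)$ and remove the mean rotation by setting
\[
v(t,z)=e^{-ict/2}\big[u(t,z(t)+e^{ict/2}z)-u(t,z(t))\big]-\tfrac{ic}2z .
\]
This field is divergence-free, vanishes at the origin, and transports its own curl. Initially $\curl v=\omega_0-c$. Since $|c|\le\|\omega\|_\infty$, we have $\|\nabla v\|_\infty\le2\|\nabla u\|_\infty$. For integers $j\ge0$, define
\[
v_j(t,z)=e^jv(t,e^{-j}z),\qquad\omega_j=\curl v_j(0),\qquad
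\mu_j(t)=\M_{k_j}(v_j(t)),\qquad\varphi_j=\varphi_{k_j,k_{j+1}} .
\]
Then $|\mu_j|\le\|\nabla u\|_\infty$, and \eqref{eq:incr} gives
\begin{equation}\label{eq:mu}
\mu_{j+1}(t)-\mu_j(t)=\int\varphi_j\curl v_j(t).
\end{equation}
The numbers $\mu_j$ control the whole gradient.

\begin{lemma}\label{lem:link}
If $\omega_0\in C_c^\infty$ is $\min(1,|z|)$-striated, then
\[
\|\nabla u(t)\|_\infty\le C(1+\Lambda(t))+C\sup_j|\mu_j(t)|.
\]
\end{lemma}

\begin{proof}
Let $x\ne z(t)$ and $R=\min(1,|x-z(t)|)$. Then $e^{-2\Lambda}R\le\delta_t(x)\le R$. By Proposition \ref{prop:str} and \eqref{eq:trivial}, it suffices to bound $\zeta_R*\dbar u(x)$.

If $R=1$, use the bound on $u$. Otherwise choose $j$ with $e^{-j}\approx R$. Up to a factor of modulus one, $\mu_j$ is an average of $\dbar u$ at scale $R$, centred at distance $R$ from $x$. It differs from $\zeta_R*\dbar u(x)$ by at most $C\|\nabla u\|_{BMO}$.
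\end{proof}

The next statement is essentially the global theorem of \cite{EJ}, in the form that we need.

\begin{corollary}\label{cor:sym}
If $\omega_0$ is $\min(1,|z|)$-striated and $m$-fold symmetric with $m\ge3$, then it is well-posed for all time.
\end{corollary}

\begin{proof}
Mollify the data with $\zeta_\epsilon$. By symmetry $z(t)=0$, and all radial averages of $\dbar u$ vanish. The proof of Lemma \ref{lem:link} gives $\Lambda'\le C(1+\Lambda)$, uniformly in $\epsilon$.
\end{proof}

To estimate the nonlinear part of $v_j$, we use the Hilbert space $\X$ of vector fields with norm
\[
\|w\|^2=\int|w|^2|z|^{-4}e^{-|\ell|}.
\]
Its elements are locally integrable, and it contains every field that is $O(|z|)$.

\begin{lemma}\label{lem:P}
Let $\kappa\ge k(0)$. For each $F\in\X$ there is a unique divergence-free $P_\kappa F\in\X$ with $\curl P_\kappa F=\curl F$ and $\M_\kappa(P_\kappa F)=0$. It satisfies $\|P_\kappa F\|\le C\|F\|$, uniformly in $\kappa$.
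\end{lemma}

\begin{proof}
A field with zero divergence and curl is an entire function of $\bar z$. It belongs to $\X$ only if it is a multiple of $\bar z$. This gives uniqueness.

For existence, let $F_i$ be the restriction of $F$ to $D_i=\{2^i\le|z|<2^{i+1}\}$, and let $f_i=4^{-i}\|F_i\|_{L^2}$. Then $\|F\|^2\approx\sum_{i\in\mathbb Z}2^{-|i|}f_i^2$.

The Leray projection of $F_i$ is antiholomorphic in $|z|<2^i$. Its $n$-th derivatives are $O(2^{i(1-n)}f_i)$ in $|z|\le2^{i-1}$, and it is $O(8^if_i|z|^{-2})$ in $|z|\ge2^{i+2}$. Subtract from it its Taylor polynomial at the origin, of degree one if $i\ge0$ and of degree zero if $i<0$. Call the result $w_i$.

Using also the $L^2$ bound for the projection, we obtain
\[
4^{-n}\|w_i\|_{L^2(D_n)}\le Cf_i\begin{cases}\min(1,2^{n-i}),&i\ge0,\\ \min(1,2^{i-n}),&i<0.\end{cases}
\]
After multiplication by $2^{-|n|/2}$, the right side is at most $C2^{-|n-i|/2}2^{-|i|/2}f_i$. By Young's inequality, $w=\sum w_i$ converges in $\X$ and $\|w\|\le C\|F\|$. Since $\M_\kappa$ is uniformly bounded on $\X$, we may take $P_\kappa F=w-\M_\kappa(w)\bar z$.
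\end{proof}

\subsection{An exact formula for the increments}

Let $A_j(t)\in SL_2(\R)$ be the flow of the linear field $\mu_j(t)\bar z$. In the frame that it deforms, set
\[
w_j=A_j^{-1}(v_j-\mu_j\bar z)\circ A_j,\qquad\tilde\omega_j=(\curl v_j)\circ A_j,\qquad G_j=A_j^TA_j .
\]
Then $\tilde\omega_j(0)=\omega_j$, and
\begin{equation}\label{eq:frame}
\partial_t\tilde\omega_j+\dv(\tilde\omega_jw_j)=0,\qquad\dv w_j=0,\qquad\curl(G_jw_j)=\tilde\omega_j .
\end{equation}

For a symmetric matrix $G$, we have $w\cdot\nabla(Gw)=\frac12\nabla(w\cdot Gw)+\curl(Gw)\,w^\perp$. So for divergence-free $w\in H^1_{loc}$ and a test function $\phi$,
\begin{equation}\label{eq:B}
\int\curl(Gw)\,w\cdot\nabla\phi=\B(G,w,\phi):=-\int Gw\cdot(w\cdot\nabla)\nabla^\perp\phi .
\end{equation}
This is extended complex-linearly in $\phi$. The form $\B$ contains no derivative of $w$. For $\phi$ supported in a fixed annulus, it is a bounded multilinear form in $(G,w,w,\phi)$, with $w$ measured in $\X$ and $\phi$ in $C^2$.

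Test \eqref{eq:frame} against $\varphi_j\circ A_j(t)$, with $t$ fixed, and use \eqref{eq:mu}. This gives the basic identity
\begin{equation}\label{eq:key}
\mu_{j+1}(t)-\mu_j(t)=\int\omega_j\,\varphi_j\circ A_j(t)+\int_0^t\B\big(G_j(s),w_j(s),\varphi_j\circ A_j(t)\big)\,ds .
\end{equation}
The next two lemmas estimate its two terms.

\begin{lemma}\label{lem:w}
Assume that $\Lambda(T)\le1/4$, and that on $\R^2$
\begin{equation}\label{eq:pot}
\omega_0-c=\curl F_0,\qquad|F_0|\le C|z|/k(\ell).
\end{equation}
Then $|A_j^{\pm1}|\le2$ and $\|w_j\|\le C\eta_j$ on $[0,T]$, where $\eta_j^2=\int_\R e^{-|\ell|}k(j+\ell)^{-2}d\ell$.
\end{lemma}

\begin{proof}
The bound on $A_j$ follows from $|\mu_j|\le\|\nabla u\|_\infty$. The flow of $v$ fixes the origin and is bi-Lipschitz with constant $2$. By \eqref{eq:pull} and $k'\le Ck$, the function $\curl v(t)$ has a potential $F_t$ that obeys the same bound as $F_0$. By Lemma \ref{lem:P},
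\[
v_j-\mu_j\bar z=P_{k_j}\big(e^jF_t(e^{-j}\cdot)\big),
\]
and this has norm at most $C\eta_j$. Conjugation by $A_j$ changes the norm by a bounded factor.
\end{proof}

\begin{lemma}\label{lem:data}
Data with a spiral core satisfy \eqref{eq:pot}. Moreover, there is a summable sequence $(b_j)$ such that
\[
\Big|\int\omega_j\,\varphi_j\circ A\Big|\le b_j\qquad\text{for all }A\in SL_2(\R)\text{ with }|A|\le2 .
\]
\end{lemma}

\begin{proof}
Take $F_0=izf$, where $f(z)=\int_0^1(\omega_0(\tau z)-c)\,\tau\,d\tau$. Then $f$ is bounded and $\curl F_0=2f+r\partial_rf=\omega_0-c$. Let $H$ be a periodic primitive of $h$. For $\ell>0$, integration by parts gives
\begin{equation}\label{eq:f}
\begin{split}
f&=\int_0^\infty e^{-2s}h(\theta+\Theta(\ell+s))\,ds\\
&=-\frac{H(\theta+\Theta(\ell))}{k(\ell)}-\int_0^\infty H(\theta+\Theta(\ell+s))\,\partial_s\Big(\frac{e^{-2s}}{k(\ell+s)}\Big)ds .
\end{split}
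\end{equation}
The function in the last bracket is decreasing. Hence $|f|\le2\|H\|_\infty/k(\ell)$.

For the second claim we may assume $j\ge1$. Put $\kappa=k_j$. By \eqref{eq:phidiff}, replacing $\varphi_j$ with $\varphi_\kappa$ costs $C(1/k_j-1/k_{j+1})$, which is summable. By \eqref{eq:phiA}, it remains to estimate
\[
I=\int h(\theta+\Theta(j+\ell))\,\chi(\ell+b)\,d\ell,\qquad|b|\le\log2 .
\]
Define $\ell(s)$ by $\Theta(j+\ell(s))=\Theta(j)+\kappa s$. By \eqref{eq:chi},
\[
I=\int h(\theta+\Theta(j)+\kappa s)\,\big[\chi(\ell(s)+b)\ell'(s)-\chi(s+b)\big]\,ds .
\]
Since $\ell'(s)=\kappa/k(j+\ell(s))$, the bracket has total variation at most $C\kappa^{-1}\int_{j-C_0}^{j+C_0}k'\,d\ell$, for a fixed $C_0$. One integration by parts gives
\[
|I|\le C\int_{j-C_0}^{j+C_0}\frac{k'}{k^2}\,d\ell .
\]
This is summable in $j$, because $\int k'k^{-2}\,d\ell\le1/k(0)$.
\end{proof}

\subsection{Proof of local well-posedness}

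The following theorem contains Theorem \ref{thm:A}(i).

\begin{theorem}
Let $\omega_0$ be $\min(1,|z|)$-striated and have a spiral core with $\int_0^\infty k^{-2}\,d\ell<\infty$. Then $\omega_0$ is well-posed on $[0,T]$ for some $T>0$.
\end{theorem}

\begin{proof}
Let $\psi$ be smooth, radial and nondecreasing in $r$, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$. For large $n$, replace $\omega_0$ by $c+\psi(e^nz)(\omega_0-c)$, and mollify at scale $e^{-2n}$. These smooth data have the following properties, uniformly in $n$.

First, they are $\min(1,|z|)$-striated, since $X^i\cdot\nabla(\psi(e^nz))$ is bounded.

Second, they satisfy \eqref{eq:pot}. The cutoff only inserts another decreasing factor in \eqref{eq:f}. The resulting potential vanishes for $r\le e^{-n}/2$, so mollifying it preserves the bound.

Third, the sum over $j$ of $\sup_A|\int\omega_j\,\varphi_j\circ A|$ is bounded. The cutoff does not affect the terms with $j<n-C$, and the terms with $j>n+C$ vanish. Each of the remaining terms is bounded. Mollification changes the sum by $O(ne^{-n})$.

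The hypothesis on $k$ gives $\sum_j\eta_j^2<\infty$. Also $|\mu_0|\le C\|u\|_\infty$. As long as $\Lambda(t)\le1/4$, identity \eqref{eq:key} and Lemma \ref{lem:w} therefore give
\[
\sup_j|\mu_j(t)|\le C+Ct\sum_j\eta_j^2\le C .
\]
Lemma \ref{lem:link} then gives $\Lambda'\le C_2$, with $C_2$ independent of $n$. By continuity, this holds up to $T=1/(4C_2)$. Let $n\to\infty$.
\end{proof}

\section{Ill-posedness results for spirals and symmetric corners}\label{sec:ill}

No striation is needed in this section.

\begin{theorem}\label{thm:ill}
Let $\omega_0^1$ and $\omega_0^2$ have the same spiral core \eqref{eq:core}, with $\int_0^\infty k^{-2}\,d\ell=\infty$. Assume that
\[
q:=\lim_{j\to\infty}k_j^2Q(k_j)\ne0 .
\]
If both data are well-posed on some interval $[0,T]$, then $\int(\omega_0^1-\omega_0^2)z^{-2}=0$.
\end{theorem}

By Lemma \ref{lem:Q}, the limit $q$ always exists. It is nonzero for every $h\ne0$ when $\lim k\in[1,\infty]$, and it is always nonzero for the patches \eqref{eq:patch}. This gives Theorem \ref{thm:A}(ii).

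It also gives Theorem \ref{thm:B} for spirals. Rescale space so that the unit disc lies in the region where $\Omega$ is an exact spiral and $\omega_p=0$. Then $\mathbf 1_\Omega$ is well-posed by Corollary \ref{cor:sym}, so $\mathbf 1_\Omega+\omega_p$ is not.

For the proof, let $L$ bound both velocity gradients. Constants may depend on $L$. Shrink $T$ so that Lemma \ref{lem:w} applies to both solutions.

The divergence of the integral and \eqref{eq:law} force $k'\to0$. In particular $k'$ is bounded, so $k_j\le C(1+|\ell|)k(j+\ell)$ and $\eta_j\le C/k_j$. Superscripts refer to the two solutions. We put
\[
d_j=\mu_j^1-\mu_j^2,\qquad\varepsilon_j(t)=\int_0^td_j(s)\,ds .
\]

\subsection{The response of one scale}

In this subsection, $o(1)$ denotes a bounded quantity that tends to zero as $j\to\infty$ and $t\to0$ jointly, uniformly in $0\le s\le t$.

\begin{proposition}\label{prop:resp}
We have
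\[
d_{j+1}(t)-d_j(t)=Q(k_j)\int_0^t\varepsilon_j(s)\,ds+R_j(t),
\]
where $|R_j(t)|\le C\min(t,b_j)+Cte^{-j/2}+o(1)\,t^2k_j^{-2}$.
\end{proposition}

\begin{proof}
Subtract the two copies of \eqref{eq:key}. Their first terms agree at $t=0$, are Lipschitz in $A_j$, and are bounded by $b_j$. They contribute $O(\min(t,b_j))$. The second terms are $O(t)$, which settles any bounded range of $j$.

So let $j$ be large. Write $\kappa=k_j$, $\eta=1/\kappa$ and $P=P_\kappa$, and drop the index $j$ from $A,G,w,\tilde\omega$ and $\varepsilon$. We must show that
\begin{equation}\label{eq:goal}
\begin{split}
\B\big(G^1(s),w^1(s),\varphi_j\circ A^1(t)\big)&-\B\big(G^2(s),w^2(s),\varphi_j\circ A^2(t)\big)\\
&=Q(\kappa)\varepsilon(s)+o(1)t\eta^2+O(e^{-j/2}).
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 1. Freezing the winding rate.}
Let $\omega^\kappa$, $V$ and $W_\varepsilon$ be as in Section \ref{sec:comp}, for the profile $h(\cdot+\Theta(j))$. Put $Y=PV$. Then $Y$ differs from $V$ by a multiple of $\bar z$, and $|Y|\le C\eta|z|$.

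We have $w^i(0)=P\big(iz\,f^i(e^{-j}z)\big)$, where $f^i$ is as in Lemma \ref{lem:data}. Similarly $Y=P(izf^\kappa)$, where $f^\kappa$ is given by \eqref{eq:f} for the winding law $\Theta(j)+\kappa\ell$.

Since $k'\to0$, we have $\Theta(j+\ell)-\Theta(j)-\kappa\ell\to0$ and $k(j+\ell)/\kappa\to1$, locally uniformly in $\ell$. The function $H$ is Lipschitz. So \eqref{eq:f} shows that $\kappa\,(f^i(e^{-j}z)-f^\kappa(z))\to0$ uniformly on annuli. This expression is also bounded by $C(1+|\ell|)$. Finally, $f^1=f^2$ in the unit disc. We conclude that
\begin{equation}\label{eq:freeze}
\|w^i(0)-Y\|=o(1)\eta,\qquad\|w^1(0)-w^2(0)\|\le Ce^{-j/2}.
\end{equation}

\medskip\noindent\textbf{Step 2. The vorticity barely moves in the deformed frame.}
Fix an annulus $D$ centred at the origin. By \eqref{eq:frame}, $\tilde\omega^i(s)=\omega_j^i\circ\Psi_s^{-1}$, where $\Psi_s$ is the flow of $w^i$. This flow preserves area and changes $|z|$ by a bounded factor. Lemma \ref{lem:w} therefore gives
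\[
\|\Psi_s^{-1}-\mathrm{id}\|_{L^2(D)}\le C_Ds\eta .
\]
The phase $\theta+\Theta(j+\ell)$, regarded as a map to the circle, has Lipschitz constant $O(\kappa)$ on each fixed annulus. It therefore changes by $O(s)$ in $L^2(D)$.

Approximate $h$ in $L^2$ of the circle by Lipschitz functions. By integration in $\theta$ and preservation of area, the resulting error in $L^2(D)$ is small uniformly in $j$ and $s$. It follows that $\|\tilde\omega^i(s)-\omega_j^i\|_{L^2(D)}=o(1)$.

For large $j$, the two initial vorticities agree on $D$. The $\tilde\omega^i$ are bounded and $|Y|\le C\eta|z|$, so letting $D$ exhaust the punctured plane gives
\begin{equation}\label{eq:still}
\|(\tilde\omega^1(s)-\tilde\omega^2(s))Y\|=o(1)\eta .
\end{equation}

\medskip\noindent\textbf{Step 3. Expansion of the velocity.}
Since $\dv Z=\curl Z^\perp$, equations \eqref{eq:frame} and Lemma \ref{lem:P} give, for each solution,
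\begin{equation}\label{eq:expand}
w(s)=w(0)-P\big[(G(s)-I)w(s)\big]-P\int_0^s\tilde\omega\,w^\perp\,ds'+\M_\kappa(w(s))\,\bar z .
\end{equation}
The field $w(s)$ is the conjugate by $A(s)=I+O(s)$ of a field annihilated by $\M_\kappa$. The kernel of $\M_\kappa$ is smooth, so $|\M_\kappa(w(s))|\le Cs\eta$. Hence $\|w(s)-w(0)\|\le Cs\eta$. By \eqref{eq:freeze}, $\|w^i(s)-Y\|=o(1)\eta$.

Let $E(s)$ be the matrix $z\mapsto\varepsilon(s)\bar z$. Then
\[
A^1-A^2=E+O(s^2),\qquad G^1-G^2=2E+O(s^2).
\]
Subtract the two copies of \eqref{eq:expand}, and use \eqref{eq:freeze} and \eqref{eq:still}. We obtain, in $\X$,
\[
w^1(s)-w^2(s)=W'+o(1)t\eta+O(e^{-j/2}),\qquad W'=-2P[E(s)Y]+\alpha\bar z,
\]
for some $\alpha\in\mathbb C$ with $|\alpha|\le Ct\eta$. By \eqref{eq:phidiff} we also have, in $C^2$,
\[
\varphi_j\circ A^1(t)-\varphi_j\circ A^2(t)=E(t)z\cdot\nabla\varphi_\kappa+o(1)t .
\]

\medskip\noindent\textbf{Step 4. Evaluation.}
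By multilinearity, and up to the errors allowed in \eqref{eq:goal}, the left side of \eqref{eq:goal} is the derivative of $\B$ at $(I,Y,\varphi_\kappa)$ in the direction
\[
\big(2E(s),\ W',\ E(t)z\cdot\nabla\varphi_\kappa\big).
\]
The fields $Y$ and $W'$ are in $H^1_{loc}$ by elliptic regularity, so we may compute this derivative from the left side of \eqref{eq:B}. The variation of $\curl(Gw)$ is $\curl(2E(s)Y+W')$, which is zero. What remains is
\[
\int\omega^\kappa\,W'\cdot\nabla\varphi_\kappa+\int\omega^\kappa\,Y\cdot\nabla\big(E(t)z\cdot\nabla\varphi_\kappa\big).
\]

The second integral vanishes by Lemma \ref{lem:avg}(b). By \eqref{eq:W}, the field $W'-W_{\varepsilon(s)}\in\X$ is divergence-free and has constant curl. It is therefore linear and trace-free. By Lemma \ref{lem:avg}(a) and (c), the first integral equals $Q(\kappa)\varepsilon(s)$. This proves \eqref{eq:goal}.
\end{proof}

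\subsection{The effective equation}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
The function $\dbar(u_0^1-u_0^2)$ is antiholomorphic in the unit disc. By the mean value property and the continuity of $d_0$,
\[
\lim_{t\to0}d_0(t)=d_*:=\dbar(u^1_0-u^2_0)(0)=-\frac i{2\pi}\int\frac{\omega_0^1-\omega_0^2}{\bar z^2}.
\]
Let $\sigma_j=\sum_{i<j}k_i^{-2}$, which tends to infinity. For small $t_*>0$ and $0\le\tau\le1$, define
\[
D(\sigma,\tau)=d_j(t_*\tau)\qquad\text{when }\ t_*^2\sigma_j\le\sigma<t_*^2\sigma_{j+1}.
\]
Then $|D|\le2L$.

Fix $\sigma_*>0$, and sum Proposition \ref{prop:resp} over the indices with $t_*^2\sigma_j\le\sigma_*$. We check that the total error tends to zero with $t_*$. For the first two terms of $R_j$, this follows by dominated convergence. For the last term, the indices below any fixed $j_0$ contribute $O(j_0t_*^2)$. The other indices contribute at most $(\sigma_*+1)\sup_{j\ge j_0,\,t\le t_*}o(1)$.

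The same splitting allows us to replace $Q(k_j)$ by $qk_j^{-2}$. Thus
\[
D=d_*+\mathcal VD+\text{error},\qquad
\mathcal VD(\sigma,\tau)=q\int_0^\sigma\!\!\int_0^\tau(\tau-\tau')D(\sigma',\tau')\,d\tau'd\sigma',
\]
where the error tends to zero uniformly on $[0,\sigma_*]\times[0,1]$. This is the integrated form of \eqref{eq:effective}.

On bounded functions, $\|\mathcal V^n\|\le|q\sigma_*|^n/(n!\,(2n)!)$. So $I-\mathcal V$ is invertible, and as $t_*\to0$,
\[
D(\sigma,\tau)\longrightarrow d_*\,\mathcal E(q\sigma\tau^2),\qquad\mathcal E(\xi)=\sum_{n\ge0}\frac{\xi^n}{n!\,(2n)!}.
\]
Consequently $|d_*|\,|\mathcal E(q\sigma_*)|\le2L$ for every $\sigma_*>0$.

The function $\mathcal E$ is a nonconstant entire function of order $1/3$. By the Phragm\'en--Lindel\"of principle, a nonconstant entire function of order less than $1/2$ is unbounded on every ray. Since $q\ne0$, we conclude that $d_*=0$.
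\end{proof}

\subsection{Symmetric corners}

The following statement, together with Corollary \ref{cor:sym} and a rescaling of space, completes the proof of Theorem \ref{thm:B}.

\begin{theorem}
Let $\omega_0^1,\omega_0^2$ be bounded and compactly supported, and equal to $c+h(\theta)$ in the unit disc. Assume that $h\neq0$ has mean zero and period $2\pi/m$, where $m=5$ or $m\ge7$. If both data are well-posed on some interval $[0,T]$, then $\int(\omega_0^1-\omega_0^2)z^{-2}=0$.
\end{theorem}

\begin{proof}
We repeat the argument with $\Theta=0$, $\kappa=0$ and $\Xi_0=\Xi$. Each factor $1/k$ in the estimates is replaced by $1$. The potential $F_0=izf$ is $O(|z|)$, and $f=h(\theta)/2$ in the unit disc. So Lemma \ref{lem:w} holds with $\eta_j\le C$, and Steps 1--3 apply with no error from the phase.

Only modes $n\in m\mathbb Z\setminus\{0\}$ occur in $h$, and $\lambda_n=n/2$. Hence $V$ and $U$ are well defined. Every term of \eqref{eq:Q} is nonnegative, and $Q(0)>0$.

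It remains to replace the cancellation in $\ell$, which was used in Lemmas \ref{lem:avg} and \ref{lem:data}, by cancellation in $\theta$. The test function $\varphi=\varphi_{0,0}$ has the single angular frequency $2$. Each derivative along a linear field shifts frequencies by $0$ or $\pm2$. Since $m$ divides none of $2,4,6$, the Taylor polynomial of degree two of $\varphi\circ A$ at $A=I$ integrates to zero against $h$. Therefore
\[
\int h\,\varphi\circ A=O(|A-I|^3).
\]
For $j\ge1$, the first term of \eqref{eq:key} is thus $O(t^3)=o(1)t^2$. The identities in Lemma \ref{lem:avg}(a) and (b) that involve only linear fields also remain true.

The function $V\cdot\nabla h$ depends only on $\theta$ and has frequencies in $m\mathbb Z$. Only its mean can pair with $Bz\cdot\nabla\varphi$, and the latter has integral zero. This gives the rest of (b).

In (c), the terms $e^{-2i\theta}\mathbf e_n$ contribute only for $n=0$. The terms $e^{2i\theta}\mathbf e_n$ would contribute only for $n=-4$, which does not occur. So (c) is unchanged.

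Proposition \ref{prop:resp} follows. The effective equation then holds with $\sigma_j=j$ and $q=Q(0)$, and we conclude as before.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCh} H. Bahouri and J.-Y. Chemin, \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides, Arch. Rational Mech. Anal. 127 (1994).
\bibitem{BC} A. Bertozzi and P. Constantin, Global regularity for vortex patches, Comm. Math. Phys. 152 (1993).
\bibitem{C} J.-Y. Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).
\bibitem{D1} R. Danchin, \'Evolution temporelle d'une poche de tourbillon singuli\`ere, Comm. Partial Differential Equations 22 (1997).
\bibitem{D2} R. Danchin, \'Evolution d'une singularit\'e de type cusp dans une poche de tourbillon, Rev. Mat. Iberoamericana 16 (2000).
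\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, On singular vortex patches, I: Well-posedness issues, arXiv:1903.00833.
\bibitem{EJo} T. M. Elgindi and M. J. Jo, Cusp formation in vortex patches, preprint (2025).
\bibitem{EM} T. M. Elgindi and N. Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, Arch. Ration. Mech. Anal. 235 (2020).
\bibitem{El} V. Elling, Algebraic spiral solutions of 2d incompressible Euler, J. Differential Equations 255 (2013).
\bibitem{HTZ} D. Huang, J. Tong and X. Zheng, Uniformly rotating vortex patches with 90-degree corners, arXiv:2608.13134.
\bibitem{JS} I.-J. Jeong and A. R. Said, Logarithmic spirals in 2D perfect fluids, J. \'Ec. polytech. Math. 11 (2024).
\bibitem{KL} A. Kiselev and X. Luo, Illposedness of $C^2$ vortex patches, arXiv:2204.06416.
\bibitem{KS} A. Kiselev and V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, Ann. of Math. 180 (2014).
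\bibitem{Kr} R. H. Kraichnan, Eddy viscosity in two and three dimensions, J. Atmos. Sci. 33 (1976).
\bibitem{S} P. Serfati, Une preuve directe d'existence globale des vortex patches 2D, C. R. Acad. Sci. Paris 318 (1994).
\bibitem{V} M. Vishik, Hydrodynamics in Besov spaces, Arch. Ration. Mech. Anal. 145 (1998).
\bibitem{Y} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
\bibitem{N1} Instantaneous loss of $C^1$ and $C^{1,\mathrm{Dini}}$ boundary regularity for 2D Euler vortex patches, arXiv:2612.34984.
\bibitem{N2} Euler vortex patches beyond Dini regularity, arXiv:2612.27154.
\end{thebibliography}

\end{document}
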